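\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\newcommand{\ur}{H^1_{\mathrm{ur}}}

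\title[A sharp congruence for ratios of $L$-values]{A sharp congruence for the ratios of Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Narayanan and Raghuram showed that congruent newforms have congruent ratios of successive critical Rankin--Selberg $L$-values, for square-free coprime levels and away from a finite set of primes defined through Eisenstein cohomology. We prove a congruence for arbitrary levels and all critical points, in which that set is replaced by the valuation of one normalized $L$-value. We then show that our modulus is optimal. In particular, the unrestricted congruence is false, even at large non-Eisenstein primes and when both ratios are units.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Congruent modular forms are expected to have congruent special $L$-values. For the standard $L$-function, Vatsal \cite{Va} made this precise by means of canonical periods. Narayanan and Raghuram \cite{NR1,NR2} proposed a version for Rankin--Selberg $L$-functions which needs no periods, because it concerns ratios of successive critical values. In this article we determine how much of a congruence passes to these ratios.

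\smallskip

Let $h$ be a cuspidal eigenform of weight $k$ and level $N$, and let $h',h''$ be cuspidal eigenforms of weight $k'$ and level $N'$, with $|k-k'|\geq2$. The critical points of the completed $L$-function $L(s,h\times h')$ are the integers $m$ with $\min(k,k')\leq m<\max(k,k')$. When $m$ and $m+1$ are critical and the denominator is nonzero, the ratio
$$
R_m(h,h')=\frac{L(m,h\times h')}{L(m+1,h\times h')}
$$
is algebraic. Let $\fl$ be a prime above $\ell$, with valuation $v$. The implication at issue is
\begin{equation}\label{principle}
h'\equiv h''\pmod{\fl^n}\quad\Longrightarrow\quad R_m(h,h')\equiv R_m(h,h'')\pmod{\fl^n}.
\end{equation}

It is proved in \cite[Thms.\,8.3, 8.4]{NR1} for newforms of weights $>2$ with square-free coprime levels, and for $m$ to the right of the centre. There one assumes that $\ell>k'$, that $\ell\nmid6N'$, that the residual representation of $h'$ is irreducible, and that $\fl$ avoids two further finite sets $\mathsf S_{\rm Eis}$ and $\mathsf S_{c_\infty}$. The set $\mathsf S_{\rm Eis}$ comes from comparing lattices in the cohomology of $\GL_4$, and it is not computed. For other levels the congruence of \cite{NR1} contains undetermined local constants, and to the left of the centre it needs a unit hypothesis.

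In \cite{NR2} the case $n=1$ of \eqref{principle} is tested numerically and made the basis of a conjecture \cite[Conj.\,4.1]{NR2}. The failure recorded in \cite[Sect.\,8.5]{NR1} occurs at an Eisenstein prime equal to $k'$. One is led to ask whether \eqref{principle} holds for all levels and all large non-Eisenstein primes, at least when the ratios are integral.

\smallskip

The answer is no, and we find the correct modulus. Dividing by an integral period of the form of larger weight gives $\fl$-integral numbers $\Lalg(m,h\times h')$. Define the \emph{defect} $\delta=v(\Lalg(m+1,h\times h'))$. It does not involve $h''$. Our results are as follows.

\begin{enumerate}
\item[(i)] If $h'\equiv h''\pmod{\fl^n}$ and $\delta<n$, then
\begin{equation}\label{bound}
v\bigl(R_m(h,h')-R_m(h,h'')\bigr)\ \geq\ n-\delta+\min\bigl(0,v(R_m(h,h'))\bigr).
\end{equation}
In particular \eqref{principle} holds whenever $\fl\nmid\Lalg(m+1,h\times h')$. This is Thm.\,\ref{thm:main}. It allows all levels, characters, primes and critical points. For $k'<k$ there is no other hypothesis. For $k'>k$ we assume that a local Hecke algebra is Gorenstein, which is true under the hypotheses of \cite{NR1}.

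\item[(ii)] The bound \eqref{bound} is attained for all $1\leq\delta\leq n$ and every possible non-positive valuation of the ratio (Thm.\,\ref{thm:sharp}). The examples are newforms of square-free coprime levels with large residual images, the prime $\ell$ is as large as we please, and the weights may be in either order. Taking $\delta=n$ gives ratios that are units and are not even congruent modulo $\fl$.

\item[(iii)] For a fixed pair $h',h''$ of square-free level and trivial character, the two ratios are $\ell$-adically independent as $h$ varies, unless $h'$ and $h''$ are conjugate over $\Q_\ell$. The precise hypotheses are in Thm.\,\ref{thm:dense}. Under them, the congruence holds for all integral ratios only when a Galois symmetry forces it (Cor.\,\ref{cor:inertia}).

\item[(iv)] There is a counterexample to \eqref{principle} that can be checked by hand, with $(k,N)=(14,2)$, $(k',N')=(7,7)$ and $\ell=17$ (Thm.\,\ref{thm:example}).
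\end{enumerate}

We do not prove that $\fl\notin\mathsf S_{\rm Eis}\cup\mathsf S_{c_\infty}$ forces $\delta=0$. However, the argument of \cite{NR1} makes the ratio integral at such a prime. So any prime covered there and not by the case $\delta=0$ must divide both $\Lalg(m,h\times h')$ and $\Lalg(m+1,h\times h')$.

\smallskip

The proofs do not use Eisenstein cohomology. For (i) we run the Rankin--Selberg method of Shimura \cite{Sh} and Hida \cite{Hi} integrally, and use the Gorenstein property as in \cite{Va,NR1}. Related congruences for $p$-adic Rankin--Selberg $L$-functions are due to Delbourgo and Gilmore \cite{DG} and to Jha, Shekhar and Vangala \cite{JSV}. For (ii) and (iii) we apply (i) with the roles of the forms exchanged. Raising the level of $h$ modulo a high power of $\ell$ multiplies both ratios, up to a small error, by quotients of Euler factors. Chebotarev's theorem lets us prescribe these quotients. The level raising is by Ramakrishna's method \cite{Ra,Ta}, as used by Khare \cite{Kh} and by Camporino and Pacetti \cite{CP}. To construct congruent pairs we adapt arguments of Khare, Larsen and Ramakrishna \cite{KLR} and of Khare and Ramakrishna \cite{KR}. We give the proofs because we need to control the Frobenius at every auxiliary prime.

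\section{Preliminaries}

\subsection{Basic notations}\label{sec:notation}
Fix a prime $\ell$ and an isomorphism $\C\cong\overline\Q_\ell$. Let $E/\Q_\ell$ be a finite extension containing the Fourier coefficients and roots of unity at hand. Let $\cO$ be its ring of integers, $\fl=(\varpi)$ its maximal ideal, and $v(\varpi)=1$. Enlarging $E$ rescales all valuations by the same constant. We write $v_\ell$ for the valuation with $v_\ell(\ell)=1$.

Let $S_k(N)$ be the space of cusp forms of weight $k$ on $\Gamma_1(N)$, and $S_k(N,A)$ the subspace with coefficients in $A$. An \emph{eigenform} is a normalized eigenvector of all Hecke and diamond operators; it need not be new. Two forms are \emph{congruent} if all their Fourier coefficients are. Put $f^c=\sum\overline{a_j(f)}q^j$, $(f|W_N)(z)=z^{-k}f(-1/Nz)$, and
$$
\langle f_1,f_2\rangle_N=\int_{\Gamma_1(N)\backslash\mathbb H}f_1\overline{f_2}\,y^{k-2}\,dx\,dy .
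$$
Suppose $\mu_M\subset E$. By the $q$-expansion principle \cite[Sect.\,1.6]{Ka1}, \cite[VII.3]{DR}, the action of $\SL_2(\Z)$ on forms for $\Gamma(M)$ preserves those with coefficients in $E$. If $\ell\nmid M$, it preserves those with coefficients in $\cO$. The same then holds for trace maps and for $W_N^{\pm1}$ with $N\mid M$.

Let $\epsilon$ be the $\ell$-adic cyclotomic character. The Galois representation $\rho_f$ is normalized by $\tr\rho_f(\Fr_p)=a_p(f)$, where $\Fr_p$ is an arithmetic Frobenius.

\subsection{Rankin--Selberg $L$-functions}\label{sec:RS}
Let $f\in S_{k_1}(N_1)$ and $g\in S_{k_2}(N_2)$ be eigenforms with characters $\chi$ and $\psi$. Assume $w:=k_1-k_2\geq2$, and put $M=\operatorname{lcm}(N_1,N_2)$. Following \cite{Sh,NR2}, define $L(s,f\times g)=L(s,g\times f)$ to be
$$
(2\pi)^{-2s}\,\Gamma(s)\,\Gamma(s+1-k_2)\,L^{(M)}(2s+2-k_1-k_2,\chi\psi)\sum_{j\geq1}a_j(f)a_j(g)j^{-s}.
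$$
The critical points are $k_2\leq m\leq k_1-1$. We call $\ell$ \emph{good} if $\ell\nmid M$ and $\ell>k_1$.

Suppose that $f$ and $g$ are newforms with trivial character and square-free coprime levels. Then this is the automorphic $L$-function, and
$$
L(s,f\times g)=\pm M^{k_1+k_2-1-2s}L(k_1+k_2-1-s,f\times g)
$$
by \cite{Li}. It has no zero with $\Re s\geq(k_1+k_2)/2$ \cite{Sha}. As the weights are even, no critical value vanishes. Shimura's reciprocity law \cite{Sh} and the functional equation give
\begin{equation}\label{reciprocity}
R_m(f,g)^\tau=R_m(f^\tau,g^\tau)\qquad(\tau\in\operatorname{Aut}\C).
\end{equation}

\subsection{Periods and the Gorenstein property}\label{sec:periods}
Let $k\geq2$, and let $\T$ be the $\cO$-algebra generated by all Hecke and diamond operators on $S=S_k(N,\cO)$. The pairing $a_1(TH)$ identifies $S$ with $\operatorname{Hom}_\cO(\T,\cO)$. The bilinear form
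$$
(f,H)=\langle H|W_N,f^c\rangle_N
$$
on $S_k(N)$ is perfect, and $\T$ is self-adjoint for it. Let $f$ be an eigenform, with eigencharacter $\theta_f$. The $\theta_f$-eigenspace of $S_k(N)$ is a line, so the same is true in the dual space. Hence
$$
(f,\cdot)=\Omega_f\,\lambda_f
$$
for a surjective $\cO$-linear map $\lambda_f\colon S\to\cO$ and a period $\Omega_f\in\C^\times$, unique up to $\cO^\times$.

Let $\fm$ be the maximal ideal of $\T$ attached to $f$. Faltings and Jordan \cite[Thm.\,2.1]{FJ} proved that $\T_\fm$ is Gorenstein if $\ell>k$, $\ell\nmid N$ and $\bar\rho_f$ is irreducible.

\begin{lemma}\label{lem:gor}
Let $f\equiv f'\pmod{\fl^n}$ be eigenforms, and assume that $\T_\fm$ is Gorenstein. Then the periods can be chosen so that $\lambda_f\equiv\lambda_{f'}\pmod{\fl^n}$.
\end{lemma}

\begin{proof}
Both functionals factor through $S_\fm$, which is free over $\T_\fm$ on one generator $H_0$. They are surjective, so their values at $H_0$ are units. Scale these values to $1$. Then $\lambda_f(TH_0)=\theta_f(T)=a_1(Tf)$, and likewise for $f'$. Finally $f-f'\in\fl^nS$.
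\end{proof}

\section{Integrality of the critical values}

We keep the notation of the first paragraph of Sect.\,\ref{sec:RS}.

\subsection{Eisenstein series}
Put $\zeta=e^{2\pi i/M}$ and $C_w(s)=(-2\pi i)^{-w}\pi^{-s}\Gamma(w+s)$. Summing over $(c,d)\in\Z^2$ with nonzero denominator, define
\begin{align*}
\mathbf E_w(z,s)&=C_w(s)\sum\frac{y^s}{(cz+d+1/M)^w\,|cz+d+1/M|^{2s}},\\
\mathbf F_w(z,s)&=C_w(s)\sum\frac{\zeta^c\,y^s}{(cz+d)^w\,|cz+d|^{2s}}.
\end{align*}
Let $Y=1/(4\pi y)$. The Maass--Shimura operator in weight $w$ is given by
$$
\partial(Y^iq^j)=jY^iq^j+(i-w)Y^{i+1}q^j .
$$
We use the following classical facts; see \cite[Sect.\,4.2]{LLZ}.
\begin{itemize}
\item Both series are entire in $s$, and $\mathbf E_w(z,s)=\mathbf F_w(z,1-w-s)$.
\item $\partial\mathbf E_w(z,s)=\mathbf E_{w+2}(z,s-1)$, and likewise for $\mathbf F$.
\item For $t\geq1$ the function $\mathbf E_t(z,0)$, and for $t\geq2$ the function $\mathbf F_t(z,0)$, is a power series in $q$, plus an integer multiple of $Y$ if $t=2$. Its non-constant coefficients lie in $\Z[\zeta]$. Its constant term lies in $\frac12\Z[\zeta,1/M]$ or equals $-B_t/t$.
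\end{itemize}
For $0\leq r\leq w-1$ it follows that
$$
\mathbf E_w(z,-r)=\begin{cases}\partial^r\,\mathbf E_{w-2r}(z,0)&\text{if }2r<w,\\ \partial^{\,w-1-r}\,\mathbf F_{2r+2-w}(z,0)&\text{if }2r\geq w.\end{cases}
$$
So $\mathbf E_w(z,-r)$ is a polynomial in $Y$ of degree at most $w/2$ over $E[[q]]$. If $\ell$ is good, its coefficients lie in $\cO[[q]]$, because $B_t/t$ is $\ell$-integral for $t\leq w<\ell-1$.

\subsection{The Rankin operator}

\begin{proposition}\label{prop:kernel}
For each critical $m$ there is a linear map $A_m\colon S_{k_2}(N_2,E)\to S_{k_1}(N_1,E)$ such that
$$
\pi^{k_2-1}L(m,f\times g)=(f,A_mg)
$$
for all eigenforms $f$ and $g$. If $\ell$ is good, $A_m$ preserves integrality of Fourier coefficients.
\end{proposition}

\begin{proof}
The series $\mathbf E_w(z,s)$ is $C_w(s)M^{w+2s}$ times the sum of $y^s(cz+d)^{-w}|cz+d|^{-2s}$ over $(c,d)\equiv(0,1)\pmod M$. Group the terms by $\gcd(c,d)$ and unfold. For $\Re m$ large, and then for all $m$ by continuation, we get
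\begin{equation}\label{unfold}
\langle g\,\mathbf E_w(\cdot,m+1-k_1),f^c\rangle_M=e_M(-2i)^{-w}M^{2m+2-k_1-k_2}\,\pi^{k_2-1}L(m,f\times g).
\end{equation}
Here $e_M=2$ if $M\leq2$, and $e_M=1$ otherwise.

For critical $m$ we have $0\leq k_1-1-m\leq w-1$. The product in \eqref{unfold} decays rapidly at the cusps. Its holomorphic projection is obtained by the substitution
$$
Y^iq^j\longmapsto\frac{(k_1-2-i)!}{(k_1-2)!}\,j^iq^j,
$$
which applies since $i\leq w/2\leq k_1-2$. Define $A_mg$ by taking this projection, tracing to level $N_1$, applying $W_{N_1}^{-1}$, and dividing by $e_M(-2i)^{-w}M^{2m+2-k_1-k_2}$. Every step is $E$-rational. If $\ell$ is good, every step is integral.
\end{proof}

Let $\kappa\geq0$ be the least integer such that $\varpi^\kappa A_m$ preserves integrality for all critical $m$. It depends only on $E$, the weights and the levels, and $\kappa=0$ for good $\ell$. Define
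\begin{equation}\label{Lalg}
\Lalg(m,f\times g)=\Lalg(m,g\times f)=\frac{\varpi^\kappa\pi^{k_2-1}L(m,f\times g)}{\Omega_f}=\lambda_f(\varpi^\kappa A_mg)\ \in\ \cO .
\end{equation}
The normalizing factor does not depend on $m$. The functional $\lambda_f$ is proportional to a fixed functional defined over a number field. So if $L(m,f\times g)\neq0$, then $\Lalg(m,f\times g)$ is a unit for all but finitely many $\ell$. From \eqref{Lalg} and Lem.\,\ref{lem:gor} we obtain the following.

\begin{corollary}\label{cor:values}
Let $f,f'\in S_{k_1}(N_1)$ and $g,g'\in S_{k_2}(N_2)$ be eigenforms.
\begin{enumerate}
\item[(a)] If $g\equiv g'\pmod{\fl^n}$, then $\Lalg(m,f\times g)\equiv\Lalg(m,f\times g')\pmod{\fl^n}$ for all critical $m$.
\item[(b)] If $f\equiv f'\pmod{\fl^n}$ and $\T_\fm$ is Gorenstein, then for suitable periods $\Lalg(m,f\times g)\equiv\Lalg(m,f'\times g)\pmod{\fl^n}$ for all critical $m$.
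\end{enumerate}
\end{corollary}

\section{Level raising with prescribed Frobenius elements}\label{sec:raising}

\subsection{The deformation problem}
Let $\ell\geq7$. Call a newform $f_0$ \emph{admissible} if:
\begin{itemize}
\item it has trivial character, even weight $k<\ell$, and coefficients in $\Z_\ell$;
\item its level $N_0>1$ is square-free and prime to $\ell$;
\item $\bar\rho=\bar\rho_{f_0}$ is irreducible, and ramified at every prime dividing $N_0$.
\end{itemize}
Fix such a form. The image of $\bar\rho$ contains a transvection, hence contains $\SL_2(\F_\ell)$. Let $\Ad$ be the trace zero adjoint representation of $\bar\rho$. The modules $\Ad$ and $\Ad(1)$ are absolutely irreducible. They are not isomorphic, as their determinants differ.

All lifts of $\bar\rho$ will have determinant $\epsilon^{k-1}$. A lift is \emph{special at $p$} if its restriction to $G_p$ is conjugate to $\epsilon^{k/2-1}\otimes\left(\begin{smallmatrix}\epsilon&*\\0&1\end{smallmatrix}\right)$. A prime $p\nmid\ell N_0$ is \emph{nice} if $p\not\equiv1\pmod\ell$ and $\bar\rho$ is special at $p$. For a lift $\rho$ put
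$$
e_p(\rho)=\tr\rho(\Fr_p)-p^{k/2}-p^{k/2-1}.
$$
A lift unramified at a nice prime $p$ is special there exactly when $e_p(\rho)=0$.

Let $Q$ be a finite set of nice primes; we also write $Q$ for their product. A deformation has \emph{type $Q$} if it is:
\begin{itemize}
\item Fontaine--Laffaille at $\ell$;
\item special at the primes of $Q$;
\item special at each $p\mid N_0$, up to the same unramified quadratic twist as $\rho_{f_0}$;
\item unramified at all other primes.
\end{itemize}
Let $\cR_Q$ be the universal ring. We need four facts. For the first two see \cite{Ra}, \cite[Sect.\,1]{Ta} and \cite[Sects.\,2.2--2.4]{CHT}.

\smallskip
\noindent(F1) At each place $p$, an allowed deformation has allowed lifts along any small surjection. These form a coset of a subspace $\cN_p\subset H^1(G_p,\Ad)$. The corresponding Selmer group $\Sel_Q\subset H^1(G_\Q,\Ad)$ and dual Selmer group $\Sel_Q^*\subset H^1(G_\Q,\Ad(1))$ have the same dimension $s$. The tangent space of $\cR_Q/\ell$ is $\Sel_Q$, and $\cR_Q$ is a quotient of $\Z_\ell[[X_1,\dots,X_s]]$ by at most $s$ relations.

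\smallskip
\noindent(F2) At a nice prime $p$, take a basis in which $\bar\rho(\Fr_p)=\operatorname{diag}(p^{k/2},p^{k/2-1})$. The tangent space $\cN_p$ of the special condition is the line $H^1(G_p,\F_\ell(1))$ coming from the upper right entry. The unramified subspace $\ur\subset H^1(G_p,\Ad)$ is a different line, detected by $\xi(\Fr_p)_{11}$. An unramified class $\phi$ with values in $\Ad(1)$ is orthogonal to $\cN_p$ exactly when $\phi_p:=\phi(\Fr_p)_{21}$ vanishes. If $p\not\equiv\pm1\pmod\ell$, then $H^1(G_p,\Ad)=\cN_p\oplus\ur$.

\smallskip
\noindent(F3) Every homomorphism $\cR_Q\to\Z_\ell$ comes from a newform $f$ of weight $k$, trivial character and level $N_0Q$, with coefficients in $\Z_\ell$. One has $a_p(f)=a_p(f_0)$ for $p\mid N_0$, and $a_p(f)=p^{k/2-1}$ for $p\in Q$. Indeed, the lift is modular by \cite[Thm.\,0.3]{DFG}, since it is crystalline with weights $0$ and $k-1<\ell-1$ and $\bar\rho$ is modular with large image. The Ramanujan bound forces it to ramify at each $p\in Q$. The rest is local--global compatibility.

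\smallskip
\noindent(F4) Consider two cusp forms over $\Z_\ell$ of weight $k<\ell$ and level prime to $\ell$. If their coefficients of index prime to $\ell$ agree modulo $\ell^\nu$, then the forms are congruent modulo $\ell^\nu$. Otherwise, dividing their difference by a power of $\ell$ would give a nonzero cusp form modulo $\ell$ killed by $q\,d/dq$. The filtration of such a form is a positive multiple of $\ell$ \cite{Ka2}.

\smallskip
For a nice prime $p\notin Q$, let $\Sel^+$ be defined like $\Sel_Q$, but with the condition $\cN_p\oplus\ur$ at $p$. It contains $\Sel_Q$ and $\Sel_{Q\cup\{p\}}$, and its dual is $\{\phi\in\Sel_Q^*:\phi_p=0\}$. By Wiles's formula \cite[Prop.\,1.6]{Wi}, its dimension exceeds that of its dual by one. Thus
\begin{equation}\label{relax}
\dim\Sel^+\leq\dim\Sel_Q+1,\qquad\Sel^+=\Sel_Q\ \text{ if }\phi_p\neq0\text{ for some }\phi\in\Sel_Q^*.
\end{equation}

\subsection{Choosing the primes}\label{sec:choose}
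Let $F/\Q$ be a Galois extension containing $\mu_{\ell^\infty}$. Assume it is ramified at finitely many primes, none dividing $N_0$. Let $\cC\subset\Gal(F/\Q)$ be a non-empty open set, stable under conjugation, on which $\epsilon\not\equiv1\pmod\ell$. We write $p\in\cC$ if $p$ is unramified in $F$ and $\Fr_p\in\cC$.

\begin{lemma}\label{lem:image}
Let $\rho$ correspond to a surjection from $\cR_Q$ onto a finite ring $B$, and put $H=G_F\cap\ker\rho$.
\begin{enumerate}
\item[(a)] $\rho(G_F)=\SL_2(B)$.
\item[(b)] Let $\phi_1,\dots,\phi_s\in H^1(G_\Q,\Ad(1))$ be linearly independent. Let $\xi\colon H\to\Ad^j$, with $j\geq0$, be a continuous $G_\Q$-equivariant surjection. Then $(\xi,\phi_1,\dots,\phi_s)$ maps $H$ onto $\Ad^j\oplus\Ad(1)^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell\geq7$, we have $H^1(\SL_2(\F_\ell),\Ad)=0$, and $\SL_2(\Z/\ell^2)\to\SL_2(\F_\ell)$ does not split.

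(a) The normal subgroup $G_F$ contains the inertia groups at $p\mid N_0$, so $\bar\rho(G_F)=\SL_2(\F_\ell)$. By Boston's lemma \cite{Bo}, a subgroup of $\SL_2(B)$ mapping onto $\SL_2(B/\fm_B^2)$ is the whole group. So assume $\fm_B^2=0$. Then $\rho(G_F)$ meets $\Ad\otimes\fm_B$ in $\Ad\otimes V$ for a subspace $V\subset\fm_B$.

Suppose $V\neq\fm_B$. Passing to a quotient, we may assume that $B$ has length two and $\rho(G_F)\cong\SL_2(\F_\ell)$. This rules out $B=\Z/\ell^2$. If $B=\F_\ell[\varepsilon]$, then $\rho$ is given by a nonzero class in $H^1(G_\Q,\Ad)$ whose restriction to $G_F$ vanishes. That is impossible, because $\Ad^{G_F}=0$.

(b) Let $\Gamma$ be the kernel of $\SL_2(B)\to\SL_2(\F_\ell)$. By (a) and inflation--restriction, $H^1(G_\Q/H,\Ad(1))$ injects into $\operatorname{Hom}_{G_\Q}(\Gamma,\Ad(1))$. This is zero, since $\Gamma$ is filtered by copies of $\Ad$. So the $\phi_i$ remain independent on $H$, and they map $H$ onto $\Ad(1)^s$. As $\Ad\not\cong\Ad(1)$, the combined map is onto.
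\end{proof}

We apply the lemma as follows. Take $\sigma\in G_\Q$ with image in $\cC$, and put $x=\epsilon(\sigma)$. By (a), after multiplying $\sigma$ by an element of $G_F$, we may make $\rho(\sigma)$ any diagonal matrix of determinant $x^{k-1}$ lifting $\operatorname{diag}(x^{k/2},x^{k/2-1})$. Then we multiply by an element of $H$ and use (b). Chebotarev's theorem gives infinitely many nice primes $p\in\cC$ with any prescribed values of $e_p(\rho)\in\fm_B$ and of the $(\phi_i)_p$. At the same time, we can prescribe the value at $\Fr_p$ of any cocycle extending $\xi$.

\begin{lemma}\label{lem:cut}
Let $\rho$ and $B$ be as in Lem.\,\ref{lem:image}. One can add to $Q$ at most $\dim\Sel_Q$ nice primes from $\cC$ so that $\rho$ is of type $Q'$ for the resulting set $Q'$, and $\Sel_{Q'}$ is the tangent space of $B/\ell$.
\end{lemma}

\begin{proof}
Suppose $\xi\in\Sel_Q$ is not in the tangent space of $B/\ell$. Then $\rho$ and $\xi$ define a surjection $\cR_Q\to B\times_{\F_\ell}\F_\ell[\varepsilon]$. Lem.\,\ref{lem:image}(a) for this ring gives $\xi(H)=\Ad$. By (F1) there is a nonzero $\phi\in\Sel_Q^*$. Choose $p\in\cC$ with $e_p(\rho)=0$, $\phi_p\neq0$ and $\xi(\Fr_p)_{11}\neq0$. Then $\rho$ is of type $Q\cup\{p\}$. The map $\cR_{Q\cup\{p\}}\to B$ is still onto, since $B$ is generated by traces. By \eqref{relax}, $\Sel_{Q\cup\{p\}}$ is a subspace of $\Sel_Q$ not containing $\xi$. Now repeat.
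\end{proof}

\subsection{Congruent pairs of the same level}
Let $\fn=(\ell,X)\subset\Z_\ell[[X]]$. The next proof uses the two-prime device of \cite{KLR}.

\begin{lemma}\label{lem:lift}
For every $\nu$ there is a set $Q$ of nice primes from $\cC$ and a surjection $\cR_Q\to\Z_\ell[[X]]/\fn^\nu$.
\end{lemma}

\begin{proof}
Fix $p_0\nmid\ell N_0$ with $\bar\rho(\Fr_{p_0})$ non-scalar. We lift $\bar\rho$ one small step at a time. Throughout, we require the lift to be unramified at $p_0$ with Frobenius trace $a_{p_0}(f_0)+X$. This makes the map from $\cR_Q$ surjective. So let $B$ be a quotient of $\Z_\ell[[X]]/\fn^\nu$, let $I\subset B$ be an ideal of order $\ell$, and suppose that $\rho$ of type $Q$ has been constructed over $B/I$. Identify $I$ with $\F_\ell$.

Choose a finite set of places $\Sigma$ containing $\infty$ and the divisors of $\ell p_0N_0Q$, so large that no nonzero class in $H^1(G_\Sigma,\Ad(1))$ is trivial at all places of $\Sigma$. This is possible by Lem.\,\ref{lem:image}(b). Since $\rho$ lifts locally, Poitou--Tate duality gives a lift $\tilde\rho$ over $B$ unramified outside $\Sigma$.

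For $p\in\Sigma$, fix a local lift of the required kind, and let $z_p\in H^1(G_p,\Ad)$ be its difference from $\tilde\rho$. Put $\mathcal L_{p_0}=0$. At the other $p\in\Sigma$, let $\mathcal L_p$ be the tangent space of the type $Q$ condition. Twisting $\tilde\rho$ by a global class lying in every $z_p+\mathcal L_p$ gives the required behaviour on $\Sigma$.

We construct nice primes $p_1,\dots,p_{\ell+1}\in\cC$ outside $\Sigma$ with $e_{p_j}(\rho)=0$, and lifts $\rho_j$ of $\rho$ over $B$, such that:
\begin{enumerate}
\item $\rho_j$ has the required behaviour on $\Sigma$, and is unramified outside $\Sigma\cup\{p_j\}$;
\item at $p_j$, it differs from an unramified lift by a class in $\cN_{p_j}$;
\item $e_{p_i}(\rho_j)=e_{p_j}(\rho_i)=-e_{p_i}(\rho_i)$ for $i<j$.
\end{enumerate}
If some $\rho_i$ is unramified at $p_i$, it is of type $Q$ and we are done. So assume this does not happen.

At step $j$, put $\Sigma_j=\Sigma\cup\{p_1,\dots,p_{j-1}\}$. For $i<j$ set $\mathcal L_{p_i}=0$, and choose $z_{p_i}\in\ur$ so that twisting $\tilde\rho$ by it gives $e_{p_i}$ the value demanded in (3). Let $\Phi\subset H^1(G_{\Sigma_j},\Ad(1))$ consist of the classes orthogonal to $\mathcal L_p$ for all $p\in\Sigma_j$.

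The $\rho_i$ with $i<j$ map $H$ jointly onto $(\Ad\otimes I)^{j-1}$. Indeed, inertia at $p_i$ lies in $H$ and acts nontrivially only through $\rho_i$. By Lem.\,\ref{lem:image}(b) we can therefore choose $p_j$ with $e_{p_j}(\rho_i)$ as in (3), and with
$$
\phi_{p_j}=\sum_{p\in\Sigma_j}\langle z_p,\phi\rangle_p\qquad\text{for all }\phi\in\Phi .
$$
By (F2) there is $z_{p_j}\in\cN_{p_j}$ with $\langle z_{p_j},\phi\rangle_{p_j}=-\phi_{p_j}$ for unramified $\phi$. The enlarged tuple $(z_p)$ is orthogonal to $\Phi$. Poitou--Tate duality now gives a class, unramified outside $\Sigma_j\cup\{p_j\}$, which lies in $z_p+\mathcal L_p$ for $p\in\Sigma_j$ and in $z_{p_j}+\ur$ at $p_j$. Twisting $\tilde\rho$ by it gives $\rho_j$.

As $I$ has $\ell$ elements, there are $i<j$ with $e_{p_i}(\rho_i)=e_{p_j}(\rho_j)$. Lifts of $\rho$ form an affine space, so $\frac12(\rho_i+\rho_j)$ is a lift with the required behaviour on $\Sigma$. By (3), both $e_{p_i}$ and $e_{p_j}$ vanish on it. By (2), it is then special at $p_i$ and $p_j$. So it has type $Q\cup\{p_i,p_j\}$.
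\end{proof}

\begin{proposition}\label{prop:pair}
Assume that $\epsilon\not\equiv\pm1\pmod\ell$ on $\cC$. For every $n\geq1$ there is a set $Q$ of nice primes from $\cC$ with
$$
\cR_Q\cong\{(a',a'')\in\Z_\ell^2:a'\equiv a''\pmod{\ell^n}\}.
$$
\end{proposition}

\begin{proof}
Put $\nu=2n+1$, $B=\Z_\ell[[X]]/\fn^\nu$ and $P=X(X-\ell^n)$. Lems.\,\ref{lem:lift} and \ref{lem:cut} give a surjection $\cR_{Q_0}\to B$ with $\dim\Sel_{Q_0}=1$. Let $\rho$ be the corresponding deformation, and let $\phi$ span $\Sel^*_{Q_0}$. Choose $p\in\cC$ with $e_p(\rho)=P$ and $\phi_p\neq0$, and put $Q=Q_0\cup\{p\}$.

Let $\cR^+$ be the deformation ring with the conditions of type $Q_0$ away from $p$ and no condition at $p$. By (F2) and \eqref{relax}, its tangent space is $\Sel_{Q_0}$. So the projection $\Z_\ell[[X]]\to B$ lifts to a surjection $\Z_\ell[[X]]\to\cR^+$. Write the quotient $\cR_Q$ of $\cR^+$ as $\Z_\ell[[X]]/J$.

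The invariant $e_p$ vanishes on special deformations. Hence $J$ contains an element $\tilde P\equiv P\pmod{\fn^\nu}$. On the other hand $\rho$ modulo $P$ has type $Q$, so $J\subset(P)+\fn^\nu\subset\fn^2$. Thus $\dim\Sel_Q=1$, and $J$ is principal by (F1). Since $\tilde P\notin\fn^3$, we get $J=(\tilde P)$.

The series $\tilde P$ has Weierstrass degree two, and $\ell^{-2n}\tilde P(\ell^nZ)\equiv Z(Z-1)\pmod\ell$. By Hensel's lemma it has two roots in $\ell^n\Z_\ell$, and their difference has valuation $n$.
\end{proof}

\subsection{The effect on $L$-values}
Let $g$ be a newform with trivial character, even weight $k'\neq k$ with $k'<\ell$, and level prime to $\ell$. Assume that $\rho_g$ factors through $\Gal(F/\Q)$. For $\sigma\in\Gal(F/\Q)$ with $x=\epsilon(\sigma)$, put
\begin{equation}\label{euler}
\cE_\sigma(s,g)=1-x^{k/2-s}\tr\rho_g(\sigma)+x^{k+k'-1-2s}.
\end{equation}

\begin{lemma}\label{lem:effect}
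Let $Q$ be a set of nice primes unramified in $F$. Let $f$ come from a point $\cR_Q\to\Z_\ell$ with $\rho_f\equiv\rho_{f_0}\pmod{\ell^\nu}$. There are $c\neq0$ with $v(c)\leq0$, and numbers $\cE_p(s)\equiv\cE_{\Fr_p}(s,g)\pmod{\ell^\nu}$, such that for all critical $s$
$$
\Lalg(s,f\times g)\equiv c\,\Lalg(s,f_0\times g)\prod_{p\in Q}\cE_p(s)\pmod{\ell^\nu}.
$$
\end{lemma}

\begin{proof}
For $p\in Q$, Hensel's lemma shows that $Z^2-a_p(f_0)Z+p^{k-1}$ has roots $\alpha_p\equiv p^{k/2-1}$ and $\beta_p\equiv p^{k/2}$ modulo $\ell^\nu$ in $\Z_\ell$. Put $\beta_d=\prod_{p\mid d}\beta_p$ and
$$
f_1=\sum_{d\mid Q}\mu(d)\beta_d\,f_0(dz).
$$
This is an eigenform of level $N_0Q$ with $a_p(f_1)=\alpha_p$ for $p\in Q$. By (F3) and (F4), $f\equiv f_1\pmod{\ell^\nu}$. So Cor.\,\ref{cor:values} gives $\Lalg(s,f\times g)\equiv\Lalg(s,f_1\times g)$. When $k>k'$, the Gorenstein property needed here holds by \cite{FJ}. Comparing Euler products,
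$$
L(s,f_1\times g)=L(s,f_0\times g)\prod_{p\in Q}\cE_p(s),\qquad\cE_p(s)=1-\beta_pa_p(g)p^{-s}+\beta_p^2p^{k'-1-2s}.
$$
If $k<k'$, the period is $\Omega_g$ on both sides, and $c=1$. If $k>k'$, then $c=\Omega_{f_0}/\Omega_{f_1}$. For integral $G\in S_k(N_0Q)$ and $d\mid Q$,
$$
\langle G,f_0^c(dz)\rangle_{N_0Q}=d^{-k}\langle\operatorname{Tr}G(z/d),f_0^c\rangle_{N_0}\in\cO\,\Omega_{f_0}
$$
by Sect.\,\ref{sec:notation}. Hence $\Omega_{f_1}\in\cO\,\Omega_{f_0}$, that is, $v(c)\leq0$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $g',g''$ be two forms as above, of square-free level, and let $m,m+1$ be critical. Let $\sigma,\tau\in\Gal(F/\Q)$ satisfy $\epsilon(\sigma),\epsilon(\tau)\not\equiv1\pmod\ell$. Suppose that the quotients
$$
u_\gamma(g)=\cE_\gamma(m,g)/\cE_\gamma(m+1,g)
$$
have nonzero denominators for $\gamma=\sigma,\tau$ and $g=g',g''$. Then there are an integer $d\geq0$ and a sequence of distinct newforms $f_\nu$ as in \textup{(F3)}, of levels prime to those of $g'$ and $g''$, such that for $g=g',g''$
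$$
R_m(f_\nu,g)\longrightarrow u_\sigma(g)\,u_\tau(g)^d\,R_m(f_0,g)\qquad\ell\text{-adically}.
$$
Moreover, for large $\nu$,
$$
v\bigl(\Lalg(m+1,f_\nu\times g)\bigr)\leq v\bigl(\cE_\sigma(m+1,g)\,\cE_\tau(m+1,g)^d\,\Lalg(m+1,f_0\times g)\bigr).
$$
\end{proposition}

\begin{proof}
Let $\rho$ be $\rho_{f_0}$ modulo $\ell^\nu$. Let $\cC_\sigma$ be the set on which $\epsilon$, $\tr\rho_{g'}$ and $\tr\rho_{g''}$ agree modulo $\ell^\nu$ with their values at $\sigma$. Define $\cC_\tau$ in the same way.

Choose a nice prime $p>\nu$ in $\cC_\sigma$ with $e_p(\rho)=0$. By \eqref{relax}, $\dim\Sel_{\{p\}}\leq\dim\Sel_\emptyset+1$. Apply Lem.\,\ref{lem:cut} with $B=\Z/\ell^\nu$ and $\cC_\tau$. It adds $d\leq\dim\Sel_\emptyset+1$ primes and gives a set $Q$ with $\Sel_Q=0$. So $\cR_Q=\Z_\ell$, and its point is a newform $f_\nu$ with $\rho_{f_\nu}\equiv\rho_{f_0}\pmod{\ell^\nu}$.

The bound on $d$ is independent of $\nu$. Pass to a subsequence on which $d$ is constant and the $f_\nu$ are distinct. Since $c^{-1}$ is integral, Lem.\,\ref{lem:effect} gives
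$$
c^{-1}\Lalg(s,f_\nu\times g)\equiv\cE_\sigma(s,g)\,\cE_\tau(s,g)^d\,\Lalg(s,f_0\times g)\pmod{\ell^\nu}.
$$
At $s=m+1$ the right side is nonzero, by Sect.\,\ref{sec:RS}, and its valuation is independent of $\nu$. Both assertions follow.
\end{proof}

\section{The main theorems on the ratios of $L$-values}

\subsection{The congruence}

\begin{theorem}\label{thm:main}
Let $h\in S_k(N)$ and $h',h''\in S_{k'}(N')$ be eigenforms of arbitrary levels and characters, with $k,k'\geq1$ and $|k-k'|\geq2$. Let $\ell$ be any prime, and suppose $h'\equiv h''\pmod{\fl^n}$. If $k'>k$, assume that the Hecke algebra of $S_{k'}(N')$ is Gorenstein at the maximal ideal of $h'$. This holds if $\ell>k'$, $\ell\nmid N'$ and $\bar\rho_{h'}$ is irreducible.

Let $m$ and $m+1$ be critical, and put $\delta=v(\Lalg(m+1,h\times h'))$. If $\delta<n$, then both ratios are defined, and
$$
v\bigl(R_m(h,h')-R_m(h,h'')\bigr)\geq n-\delta+\min\bigl(0,v(R_m(h,h'))\bigr).
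$$
In particular, if $\delta=0$, then both ratios are integral and
$$
\frac{L(m,h\times h')}{L(m+1,h\times h')}\equiv\frac{L(m,h\times h'')}{L(m+1,h\times h'')}\pmod{\fl^n}.
$$
\end{theorem}

\begin{proof}
Let $A',B'$ be the values of $\Lalg(s,h\times h')$ at $s=m,m+1$, and define $A'',B''$ similarly. All four are integral. By Cor.\,\ref{cor:values}, $A'\equiv A''$ and $B'\equiv B''$ modulo $\fl^n$. Since $v(B')=\delta<n$, also $v(B'')=\delta$. Now use the identity
$$
\frac{A''}{B''}-\frac{A'}{B'}=\frac{(A''-A')-(A'/B')(B''-B')}{B''}.\qedhere
$$
\end{proof}

\subsection{Optimality}
For the rest of this section, $k,k'\geq2$ are even, $m$ and $m+1$ are critical, and
$$
t:=2m+2-k-k'\neq0 .
$$
The excluded ratio, with $t=0$, is determined by the functional equation. Note that $t$ is even and $|t|<|k-k'|$. In the notation of \eqref{euler} and Prop.\,\ref{prop:limit}, one has
\begin{equation}\label{key}
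u_\sigma(g)=x+\frac{D(x)}{\cE_\sigma(m+1,g)},\qquad D(x)=(1-x)(1-x^{-t}).
\end{equation}
Indeed, the trace cancels in $\cE_\sigma(m,g)-x\,\cE_\sigma(m+1,g)$, leaving $D(x)$.

\begin{theorem}\label{thm:sharp}
For all $\ell$ in a set of primes of positive density, the following holds. Let $0\leq j\leq\delta\leq n$ be integers with $\delta\geq1$. There are newforms $h'\equiv h''\pmod{\ell^n}$ of weight $k'$ and the same level $N'$, and infinitely many newforms $h$ of weight $k$, such that:
\begin{enumerate}
\item[(a)] all the forms have trivial character, coefficients in $\Z_\ell$, and residual image containing $\SL_2(\F_\ell)$;
\item[(b)] $\ell$ is good, and the levels of $h$ and $h'$ are square-free and coprime;
\item[(c)] $v_\ell(\Lalg(m+1,h\times h'))=\delta$, and both $R_m(h,h')$ and $R_m(h,h'')$ have valuation $-j$;
\item[(d)] $v_\ell\bigl(R_m(h,h')-R_m(h,h'')\bigr)=n-\delta-j$.
\end{enumerate}
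In particular, for $j=0$ and $\delta=n$, the two ratios are units which are incongruent modulo $\ell$.
\end{theorem}

\begin{proof}
\emph{Step 1: the prime.} Fix newforms $h_0$ and $f_0$ of weights $k$ and $k'$, with trivial character and distinct prime levels. Let $\ell$ be a large prime that splits completely in their coefficient fields.

Both residual representations are irreducible for large $\ell$ \cite{Ri}. They are also ramified at the level. Otherwise, level lowering \cite{Di} would make one of the forms congruent to a level one eigenform of the same weight, which can happen for only finitely many $\ell$. So both forms are admissible. We also take $\ell$ so large that it is good and $\Lalg(s,h_0\times f_0)$ is a unit for $s=m,m+1$.

\smallskip
\emph{Step 2: the pair.} Apply Sect.\,\ref{sec:raising} to $f_0$, with $k$ and $k'$ exchanged and with $F$ cut out by $\rho_{h_0}$ and $\epsilon$. Let $\cC$ be the set of $\sigma$ for which $\epsilon(\sigma)\not\equiv\pm1\pmod\ell$ and $\cE_\sigma(s,h_0)$ is a unit for $s=m,m+1$. For a given $\epsilon(\sigma)$, the second condition excludes at most two residues of $\tr\rho_{h_0}(\sigma)$. So $\cC$ is non-empty.

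The two points of the ring $\cR_Q$ in Prop.\,\ref{prop:pair} give newforms $h',h''$ of the same level. They are congruent modulo $\ell^n$ by (F3) and (F4). Apply Lem.\,\ref{lem:effect} with $\nu=1$. As $\Lalg(s,h_0\times h')$ is integral, the constant $c$ must be a unit. Hence $\Lalg(s,h_0\times h')$ is a unit for $s=m,m+1$. By Thm.\,\ref{thm:main},
\begin{equation}\label{base}
R_m(h_0,h')\equiv R_m(h_0,h'')\pmod{\ell^n},\qquad\text{and both are units.}
\end{equation}
By Lem.\,\ref{lem:image}(a) and passage to the limit, $(\rho_{h'},\rho_{h''})$ maps $\ker\epsilon$ onto $\SL_2(\cR_Q)$. Therefore $(\epsilon,\tr\rho_{h'},\tr\rho_{h''})$ takes every value $(x,a',a'')\in\Z_\ell^\times\times\Z_\ell^2$ with $a'\equiv a''\pmod{\ell^n}$.

\smallskip
\emph{Step 3: the auxiliary form.} Now apply Sect.\,\ref{sec:raising} to $h_0$, with $F$ cut out by $\rho_{h'}$, $\rho_{h''}$ and $\epsilon$. Choose $\tau$ with $(x,a',a'')=(-1,1,1)$. Its Euler factors are units, and $u_\tau(h')=u_\tau(h'')=-1$.

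To choose $\sigma$, let $x$ be a primitive root modulo $\ell$ if $\delta=j$, and let $x=-1-\ell^{\delta-j}$ otherwise. In both cases $x\not\equiv1\pmod\ell$ and $v_\ell(D(x))=\delta-j$. Choose units $y',y''$ with $v_\ell(y'-y'')=n-\delta$, such that
$$
u'=x+\frac{D(x)}{\ell^\delta y'}\qquad\text{and}\qquad u''=x+\frac{D(x)}{\ell^\delta y''}
$$
have valuation $-j$. The last requirement is automatic for $j>0$, and excludes one residue class for $j=0$. Then $v_\ell(u'-u'')=n-\delta-j$.

Since $\ell^\delta y'\equiv\ell^\delta y''\pmod{\ell^n}$, Step 2 provides $\sigma$ with
$$
\epsilon(\sigma)=x,\qquad\cE_\sigma(m+1,h')=\ell^\delta y',\qquad\cE_\sigma(m+1,h'')=\ell^\delta y''.
$$
By \eqref{key} and Prop.\,\ref{prop:limit}, there are infinitely many $h$ whose two ratios are arbitrarily close to
$$
(-1)^du'R_m(h_0,h')\qquad\text{and}\qquad(-1)^du''R_m(h_0,h'').
$$
These numbers have valuation $-j$. By \eqref{base}, and since $n-\delta-j<n-j$, their difference has valuation $n-\delta-j$. The same proposition shows that the defect is at most $\delta$. A smaller defect would contradict Thm.\,\ref{thm:main}.
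\end{proof}

\subsection{Varying the auxiliary form}
Let $h',h''$ be newforms of weight $k'$, trivial character and square-free level $N'$. Let $K',K''\subset\overline\Q_\ell$ be the fields generated over $\Q_\ell$ by their coefficients. Let $K\subset K'\times K''$ be the $\Q_\ell$-algebra generated by the pairs $(a_j(h'),a_j(h''))$. If $h'$ and $h''$ are conjugate over $\Q_\ell$, then $K$ is the graph of an isomorphism $K'\to K''$. Otherwise $K=K'\times K''$.

Let $\mathcal H$ be the set of newforms of weight $k$, with trivial character, coefficients in $\Z_\ell$, and square-free level prime to $\ell N'$.

\begin{theorem}\label{thm:dense}
Assume that $\ell>\max(k,k',5)$, that $\ell\nmid N'$, and that $\mathcal H$ contains an admissible form. Then
$$
\{(R_m(h,h'),R_m(h,h'')):h\in\mathcal H\}
$$
is a dense subset of $K$.
\end{theorem}

For $k=2$ and $\ell\geq11$ an admissible form always exists. Take the curve $y^2+xy=x^3+b$, with discriminant $-b(1+432b)$ square-free and prime to $\ell N'$. It is semistable, so its $\ell$-torsion is irreducible \cite{Ma}. The Tate parametrization shows that the $\ell$-torsion is ramified at each bad prime.

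\begin{proof}
The pairs lie in $K$ by \eqref{reciprocity}. Put $\rho=(\rho_{h'},\rho_{h''})$. We first show that $\rho(\ker\epsilon)$ is open in $\SL_2(K)$.

Suppose a character $\eta$ twists a conjugate of one of $\rho_{h'},\rho_{h''}$ into one of them. Comparing determinants gives $\eta^2=1$. Inertia away from $\ell$ acts unipotently, and both representations are crystalline at $\ell$. So $\eta$ is unramified at every prime, hence trivial. In particular neither form has complex multiplication or inner twists. By the open image theorem of Momose and Ribet \cite{Mo,Ri}, the two projections of $\rho(\ker\epsilon)$ are open in $\SL_2(K')$ and $\SL_2(K'')$. This settles the case where $K$ is a field.

Suppose $K=K'\times K''$ and $\rho(\ker\epsilon)$ is not open. By Goursat's lemma, its Lie algebra is the graph of a $G_\Q$-equivariant isomorphism $\mathfrak{sl}_2(K')\to\mathfrak{sl}_2(K'')$. Such an isomorphism is semilinear for a $\Q_\ell$-isomorphism $K'\to K''$. So $\rho_{h''}$ is a twist of a conjugate of $\rho_{h'}$. The twist is trivial by the above, which contradicts $K=K'\times K''$.

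Thus the image of $(\epsilon,\rho)$ is open in $\{(x,A)\in\Z_\ell^\times\times\GL_2(K):\det A=x^{k'-1}\}$. The map $(x,A)\mapsto(x,\tr A)$ is a submersion at the image of complex conjugation. Hence $(\epsilon,\tr\rho)$ takes all values in a neighbourhood of $(-1,0)$ in $\Z_\ell^\times\times K$.

Let $u\in K$ with $u+1\in K^\times$. For $x\neq-1$ close to $-1$, define $a\in K$ by
$$
1-x^{k/2-m-1}a+x^{-1-t}=\frac{D(x)}{u-x}\ \in K^\times .
$$
Since $t$ is even, $a\to0$ as $x\to-1$. So $(x,a)$ is attained at some $\sigma$, and \eqref{key} gives $(u_\sigma(h'),u_\sigma(h''))=u$. Choose $\tau$ in the same way for $u=1$.

Apply Prop.\,\ref{prop:limit} to an admissible $h_0\in\mathcal H$, with $F$ cut out by $\rho$ and $\epsilon$. The closure of our set then contains $u\cdot(R_m(h_0,h'),R_m(h_0,h''))$. The second factor lies in $K^\times$ by Sect.\,\ref{sec:RS}, and $u$ runs over a dense subset of $K$.
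\end{proof}

\begin{corollary}\label{cor:inertia}
Under the hypotheses of Thm.\,\ref{thm:dense}, the following are equivalent.
\begin{enumerate}
\item[(a)] $R_m(h,h')\equiv R_m(h,h'')\pmod\fl$ for every $h\in\mathcal H$ for which both ratios are integral.
\item[(b)] $h''$ is the conjugate of $h'$ by an element of the inertia subgroup of $\Gal(\overline\Q_\ell/\Q_\ell)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By density, (a) says that $y'\equiv y''\pmod\fl$ for every integral $(y',y'')\in K$. This holds exactly when $K$ is the graph of an isomorphism that is trivial on the maximal unramified subfield of $K'$. These are the isomorphisms induced by inertia.
\end{proof}

The pairs of weights $24$ and $30$ tested in \cite{NR2} are Galois conjugates, congruent modulo a ramified prime. They are of the kind described in (b).

\section{An explicit non-example}

Let $\chi$ be the quadratic character modulo $7$. For $t=1,3$ put
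$$
G_t=\tfrac12L(1-t,\chi)+\sum_{j\geq1}\sum_{d\mid j}\chi(d)d^{t-1}q^j .
$$
Thus $G_1=\frac12+q+2q^2+3q^4+O(q^7)$, and $G_3$ has constant term $-\frac87$. Put $G_1^*=G_1$ and
$$
G_3^*=\sum_{j\geq1}\sum_{d\mid j}\chi(j/d)d^2q^j=q+5q^2+8q^3+21q^4+24q^5+40q^6+\cdots .
$$

\subsection{The forms}
The space of cusp forms of weight $7$, level $7$ and character $\chi$ has dimension three. With $\vartheta=2G_1$ and $\varphi=\eta(z)^3\eta(7z)^3$, it is spanned by $\vartheta^4\varphi$, $\vartheta\varphi^2$ and $\vartheta\varphi G_3^*$. These equal $b_1+5b_2+16b_3$, $b_2-4b_3$ and $b_2+4b_3$, where modulo $q^8$
$$
b_1=q+8q^4-91q^7,\qquad b_2=q^2+q^4-28q^7,\qquad b_3=q^3-q^5-8q^6+7q^7 .
$$
In particular the $b_i$ have coefficients in $\Z[1/2]$. A newform satisfies $a_4=a_2^2-64$, $a_6=a_2a_3$, $\overline{a_3}=-a_3$ and $|a_7|=7^3$. So the newforms are
$$
h'=b_1+9b_2,\qquad h''=b_1-8b_2+\beta b_3,\qquad(h'')^c,\qquad\text{where }\beta^2=-2040 .
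$$
Let $\fl=(17,\beta)$. Then $h'-h''=17b_2-\beta b_3\equiv0\pmod\fl$.

The form $h'$ has complex multiplication by $\Q(\sqrt{-7})$, in which $17$ is inert. On inertia at $17$, the representation $\bar\rho_{h'}$ is the sum of the sixth powers of the two fundamental characters of level two. As $18\nmid6$, it is irreducible.

The space $S_{14}(2)$ has a basis of two newforms, with $a_2=\pm64$. Let $h$ be the one with $a_2=64$. The coefficient of $h$ in a form $G\in S_{14}(2)$ is $(64a_1(G)+a_2(G))/128$.

\begin{theorem}\label{thm:example}
For these forms,
$$
R_{10}(h,h')=0,\qquad R_{10}(h,h'')=\frac{3675}{2(1195-\beta)}\equiv2\pmod\fl .
$$
\end{theorem}

Here $17$ is good, the levels are square-free and coprime, and both ratios are integral. Every hypothesis of \cite[Thm.\,8.4]{NR1} holds except the avoidance of $\mathsf S_{\rm Eis}\cup\mathsf S_{c_\infty}$.

\subsection{The evaluation}
\begin{proof}[Proof of Thm.\,\ref{thm:example}]
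Let $g$ be $h'$ or $h''$. For $m=10,11$ put $r=13-m$ and $t=7-2r$. Let $\mathfrak g=\sqrt{-7}$ be the Gauss sum of $\chi$.

Average the Eisenstein series in \eqref{unfold} against $\chi$. This replaces it by a multiple of
$$
C_7(s)\sum_{d\text{ odd}}\chi(d)\,y^s(14cz+d)^{-7}|14cz+d|^{-2s},
$$
and removes the power of $M$. We may include the terms with $d$ even. They form a series on $\Gamma_0(7)$, which contributes nothing because $S_{14}(1)=0$. At $s=-r$ the full sum is $2\mathfrak g\,7^{-t}\partial^r(G_t(2z))$. So, up to a nonzero factor independent of $m$, the value $L(m,h\times g)$ is $7^{-t}\langle g\,\partial^r(G_t(2z)),h\rangle_{14}$.

The holomorphic projection of this product is $\binom{12}{r}^{-1}[g,G_t(2z)]$. Here the Rankin--Cohen bracket is the bilinear map given by $[q^x,q^y]=P_m(x,y)q^{x+y}$, with
$$
P_{10}=84y^3-108xy^2+27x^2y-x^3,\qquad P_{11}=28y^2-32xy+6x^2 .
$$
To take the trace to $\Gamma_0(2)$, put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The Atkin--Lehner relations are
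$$
g|S=-\frac{\mathfrak g}{7a_7(g)}\,g^c(z/7),\qquad G_t|S=-\frac{\mathfrak g}{7}\,G_t^*(z/7).
$$
Since $\chi(2)=1$, the trace of the bracket is $7^{-r}a_7(g)^{-1}\Phi_m(g)$, where
$$
\Phi_m(g)=7^ra_7(g)\,[g,G_t(2z)]-[g^c,G_t^*(2z)]\,|\,U_7 .
$$
Consequently, with a constant of proportionality independent of $m$,
$$
L(m,h\times g)\ \propto\ 7^{-t-r}\binom{12}{r}^{-1}\bigl(64\,a_1(\Phi_m(g))+a_2(\Phi_m(g))\bigr).
$$

Besides the coefficients displayed above, we need only $a_8(h')=-423$, $a_8(h'')=512$ and multiplicativity. The results are:
$$
\begin{array}{cc|rrr}
m&g&a_1(\Phi_m)&a_2(\Phi_m)&64a_1+a_2\\ \hline
10&h'&0&0&0\\
11&h'&108672&1818624&2^{13}\cdot63\cdot17\\
10&h''&136\beta&-98304\beta&-89600\beta\\
11&h''&-51264-1704\beta&3072000-13312\beta&-512(408+239\beta)
\end{array}
$$
Hence $R_{10}(h,h')=0$. Using $408=-\beta^2/5$, we also get
$$
R_{10}(h,h'')=\frac{7\cdot66}{220}\cdot\frac{175\beta}{408+239\beta}=\frac{3675}{2(1195-\beta)} .
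$$
Modulo $\fl$ this is $3/10\equiv2$.
\end{proof}

Both entries in the last column with $m=11$ are divisible by $\fl$, as Thm.\,\ref{thm:main} predicts.

\end{document}
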